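\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cGH}{\mathcal{GH}}
\newcommand{\Sr}{S_{\mathrm{reg}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Global moduli of AdS spacetimes with particles]{Particles in locally AdS spacetimes:\\ the sharp range of the global parameterization}
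\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider maximal globally hyperbolic 3-dimensional AdS spacetimes with particles of angles $\theta_i\in(0,2\pi)$. Barbot, Bonsante and Schlenker showed that, under a transversality assumption, pairs of hyperbolic cone metrics parameterize such spacetimes locally, and they asked for a global statement. We prove that the parameterization is global if and only if $\theta_i+\theta_j\leq 2\pi$ for all $i\neq j$. In this range neither transversality nor convexity is needed, and every spacetime contains a maximal surface. For angles less than $\pi$ it follows that the convexity hypothesis of Bonsante and Schlenker is automatic. With a single collision, both global uniqueness and global existence can fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Globally hyperbolic AdS spacetimes}

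A model of the anti-de Sitter space $AdS_3$ is the group $G=PSL(2,\R)$ with its bi-invariant Lorentz metric of curvature $-1$, on which $G\times G$ acts by left and right multiplication. The holonomy of an AdS spacetime is therefore a pair $(\rho_l,\rho_r)$ of representations in $G$. Mess \cite{mess} proved that this pair identifies the space of maximal globally hyperbolic AdS structures on $S\times\R$, for $S$ closed of genus at least $2$, with the product of two copies of Teichm\"uller space.

\subsection{AdS spacetimes and particles}

A particle is a cone singularity along a time-like line. We fix a closed oriented surface $S$, marked points $p_1,\dots,p_n$ with $n\geq1$, and angles $\theta=(\theta_1,\dots,\theta_n)\in(0,2\pi)^n$ such that
\[
\chi(S,\theta):=\chi(S)-\sum_i(1-\alpha_i)<0~,\qquad \alpha_i:=\theta_i/2\pi~.
\]
Let $\cT_\theta$ be the space of hyperbolic metrics on $S$ with these cone angles, and $\cGH_\theta$ the space of maximal globally hyperbolic AdS structures on $S\times\R$ with particles of these angles and no collision. Both are taken up to isotopy.

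When all angles are less than $\pi$, Bonsante and Schlenker \cite{BS} proved that $\cT_\theta\times\cT_\theta$ parameterizes the elements of $\cGH_\theta$ which contain a \emph{convex} Cauchy surface. They suggested that this hypothesis might be superfluous. It is also assumed in later work on maximal and constant mean curvature surfaces \cite{toulisse,CT}, where its necessity is recorded as an open question.

\subsection{The local parameterization}

For larger angles particles can collide. Barbot, Bonsante and Schlenker \cite{colI,colII} cut such a spacetime into spatial slices without collision. A slice is \emph{good} if it contains a space-like surface with a \emph{transverse} time-like vector field, and the field then defines a left and a right hyperbolic cone metric. The pairs of adjacent slices are related by a double surgery, and together they form the \emph{geometric data} of the spacetime. The main result of \cite{colII}, Theorem 6.1 there, says that the map sending a good spacetime to its geometric data is injective and open in a neighborhood of any given spacetime. The authors ask whether there is a global version.

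\subsection{The global parameterization}

The answer depends on the condition
\begin{equation}\tag{$*$}\label{eq:star}
\theta_i+\theta_j\leq 2\pi\qquad\text{for all } i\neq j~,
\end{equation}
under which two cone points cannot be merged into one. It allows one angle to be arbitrarily close to $2\pi$, and it is empty when $n=1$.

\begin{theorem}\label{tm:main}
Assume \eqref{eq:star}.
\begin{enumerate}
\item For every $M\in\cGH_\theta$, the representations $\rho_l,\rho_r$ are the holonomies of unique metrics $\mu_l,\mu_r\in\cT_\theta$. If $M$ is good, these are the left and right metrics of any transverse vector field.
\item The map $(\mu_l,\mu_r):\cGH_\theta\to\cT_\theta\times\cT_\theta$ is a homeomorphism.
\item Every $M\in\cGH_\theta$ contains a maximal Cauchy surface orthogonal to the particles.
\end{enumerate}
\end{theorem}

No goodness or convexity is assumed. The theorem also applies to each slice satisfying \eqref{eq:star} in a spacetime with collisions.

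\begin{cor}\label{cr:convex}
If all angles are less than $\pi$, every $M\in\cGH_\theta$ is good and contains a strictly convex Cauchy surface orthogonal to the particles.
\end{cor}

The range \eqref{eq:star} cannot be enlarged, and the global statement is false in the presence of collisions.

\begin{theorem}\label{tm:sharp}
If \eqref{eq:star} fails, there are two distinct spacetimes in $\cGH_\theta$ carrying transverse vector fields with the same left metric and the same right metric.
\end{theorem}

\begin{theorem}\label{tm:collision}
There is a singular graph with one vertex, at which one particle splits into two, such that:
\begin{enumerate}
\item two distinct good maximal spacetimes, with suitable transverse vector fields, have the same topological and geometric data;
\item some geometric data with the same topological data comes from no admissible spacetime, good or not.
\end{enumerate}
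\end{theorem}

Two finer questions are not settled here. When \eqref{eq:star} holds and some angle is at least $\pi$, we do not show that every spacetime is good; Theorem \ref{tm:main} does not need it. When \eqref{eq:star} fails, we do not know whether a more restrictive class of vector fields would restore uniqueness.

\subsection{Related work}

Mondello \cite{mondello-poisson} observed that twisting a disk containing two cone points can preserve the holonomy of a cone metric. Theorem \ref{tm:sharp} builds on this. In particular, two statements of \cite[\S4.5]{colII} (arXiv version) require \eqref{eq:star}: that holonomy determines a cone metric, and that the left and right metrics do not depend on the vector field. We use neither. The published version of \cite{colII} attaches the data to a spacetime equipped with a vector field.

On the way we show that, under \eqref{eq:star}, holonomy identifies $\cT_\theta$ with a component of the relative character variety (Corollary \ref{cr:fuchsian}). A characterization of the holonomies of cone metrics in this range, by Mondello and Tholozan, is announced in \cite{DT26}, and we claim no priority for that two-dimensional statement. Minimizing the energy modulo the mapping class group is also the starting point of \cite{DT26}. The description of maximal surfaces by quadratic differentials is due to Krasnov and Schlenker \cite{KS}. Toulisse \cite{toulisse} found maximal surfaces in convex spacetimes with angles less than $\pi$, using barriers. Here no barrier is available, and compactness comes from the holonomy.

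\subsection{Contents}

Section \ref{sc:space} sets up the surfaces we use. Section \ref{sc:curves} proves a collar lemma for representations, which is where \eqref{eq:star} enters. Section \ref{sc:maximal} shows that each pair of holonomies comes from exactly one maximal surface, and Section \ref{sc:existence} that each spacetime contains such a surface. Theorem \ref{tm:main} is proved in Section \ref{sc:final}, and Theorems \ref{tm:sharp} and \ref{tm:collision} in Section \ref{sc:examples}.

\section{The space of maximal spacetimes with particles}\label{sc:space}

\subsection{Spacetimes with particles}

Let $\Sr=S\setminus\{p_1,\dots,p_n\}$ and let $\cT$ be the Teichm\"uller space of $S$ with these marked points. Taking the conformal class identifies $\cT_\theta$ with $\cT$ \cite{mcowen,troyanov}.

Near a point of a particle there are \emph{standard coordinates}, in which the metric is
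\[
-dt^2+\cos^2t\,(dr^2+\sinh^2r\,d\varphi^2)~,\qquad \varphi\in\R/\theta_i\Z~.
\]
The metric in parentheses is the hyperbolic cone $\HH^2_{\theta_i}$. A space-like surface is smooth off the particles and is a uniformly space-like graph $t=u$ near them. Using a cut-off which varies slowly with $\log r$, it can be made \emph{horizontal} ($u=0$) near the particles. A spacetime is globally hyperbolic if it has a Cauchy surface, that is, a closed space-like surface met exactly once by each inextendible causal curve. We use two known facts.
\begin{itemize}
\item A globally hyperbolic spacetime without collision has a unique maximal extension of the same kind, determined by any neighborhood of a Cauchy surface \cite[Proposition 6.24]{colI}.
\item Holonomy is a local homeomorphism from $\cGH_\theta$ to the space of conjugacy classes of representations sending each meridian to a rotation of angle $\theta_i$ about a time-like geodesic \cite[Theorem 3.3]{colII}.
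\end{itemize}

For $\mu\in\cT_\theta$, the \emph{Fuchsian} spacetime $M(\mu)\in\cGH_\theta$ is $S\times(-\pi/2,\pi/2)$ with the metric $-dt^2+\cos^2t\,\mu$. Its holonomy is diagonal and fixes only the point $1\in G$, and its developing map satisfies
\begin{equation}\label{eq:trace}
|\tr\dev|=2|\sin t|<2~.
\end{equation}
So the surface $\{t=0\}$ is canonical. Hence $M(\mu)$ determines $\mu$ and has a finite isometry group.

\subsection{The left and right Gauss maps}

For a space-like surface we write $I$ for the induced metric, $J$ for its complex structure, $\nu$ for the future unit normal, $B=\nabla\nu$, $H=\tr B$, and $K=-1-\det B$ for the curvature. The flat connections $D^l,D^r$ of \cite[\S4.1]{colII} have holonomies $\rho_l,\rho_r$ and satisfy $D^l\nu=B+J$, $D^r\nu=B-J$.

Given a unit time-like field $V$ along the surface, parallel transport to a base point gives two equivariant maps from the universal cover of $\Sr$ to $\HH^2$. The field is \emph{transverse} if $D^lV$ and $D^rV$ have rank $2$ everywhere, $V$ being smooth and tangent to the particles at the marked points. The pulled-back metrics are then its left and right metrics. They lie in $\cT_\theta$ and have holonomies $\rho_l,\rho_r$ \cite[\S4.3]{colII}.

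For $V=\nu$ the two maps are the \emph{Gauss maps} $f_l,f_r$. They need not be local diffeomorphisms. If $\omega$ is the area form of $\HH^2$ and $f$ is either of them, then
\begin{equation}\label{eq:gauss}
f^*\omega=-K\,dA~,\qquad |df|^2=2+|B|^2=2K+4+H^2~,\qquad \partial f=\tfrac12H\pm J~,
\end{equation}
where $\partial f$ is the complex linear part of $df$.

\subsection{Regular surfaces}

Let $\delta\in(0,1)$. Let $\cY_\delta$ be the space of locally $C^{0,1/2}$ functions $v$ on $\Sr$ such that $r^{1-\delta}v$ is bounded in $C^{0,1/2}$ on the annuli $\{\epsilon\leq r\leq2\epsilon\}$ around the marked points, rescaled to unit size. Let $\cX_\delta$ be the space of continuous functions $u$ on $S$, locally $C^{2,1/2}$ on $\Sr$, such that $r^{-1-\delta}(u-u(p_i))$ is bounded in $C^{2,1/2}$ in the same sense.

\begin{defi}
A closed space-like surface is {\bf regular} if, near the particles, it is the graph of a function in $\cX_\delta$ for some $\delta>0$.
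\end{defi}

For $X\in\cT$ choose a conformal metric $g=g_X$, smooth on $\Sr$ and equal to $|z|^{2\alpha_i-2}|dz|^2$ near $p_i$. Locally on $\cT$ we take $g_X$ smooth in $X$, and independent of $X$ near the marked points. Sobolev norms, and $L^p$ norms of $2$-forms, refer to a smooth metric on $S$.

A regular surface is orthogonal to the particles, and $|B|=O(r^{\delta-1})$. In a conformal coordinate of the cone, $I$ is $|z|^{2\alpha_i-2}$ times a H\"older continuous metric. Isothermal coordinates thus give a point $X\in\cT$ with $I=e^{2w}g_X$ and $w$ continuous. Moreover
\begin{equation}\label{eq:w}
\Delta_gw\,dA_g=K_g\,dA_g-K\,dA~,
\end{equation}
and $K\,dA\in L^p$ for some $p>1$. So $w\in W^{2,p}$ and $\int K\,dA=2\pi\chi(S,\theta)$.

\begin{lemma}\label{lm:linear}
Let $\psi$ be a function on the spacetime, smooth off the particles and smooth in $(t,r^2)$ near them.
\begin{enumerate}
\item A space-like $C^1$ graph which solves $H=\psi$ weakly, with $|du|\leq Cr^\delta$ near the particles, is regular.
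\item Suppose that $\psi$ is nondecreasing along future causal curves and that $\Sigma$ is a regular solution of $H=\psi$. Write nearby surfaces as graphs, for a product structure which is standard near the particles. For $\delta$ small, the differential at $\Sigma$ of $H-\psi$ is an isomorphism $\cX_\delta\to\cY_\delta$. It is given by
\[
v\mapsto L(\phi v)~,\qquad L=\Delta_I-(|B|^2+2+\partial_\nu\psi)~,\qquad \phi=-\langle\partial_t,\nu\rangle~,
\]
and the quadratic form $-\int\phi v\,L(\phi v)\,dA$ is coercive on $H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On an annulus of size $\epsilon$, rescaled to unit size, $(u-u(p_i))/\epsilon$ has $C^1$ norm $O(\epsilon^\delta)$. It solves a uniformly elliptic quasilinear equation with right-hand side $O(\epsilon)$. Interior estimates \cite{GT} bound its $C^{2,1/2}$ norm by $O(\epsilon^\delta)$.

(2) The operator $H-\psi$ is quasilinear with coefficients smooth in $(u,du)$, so it is $C^1$ from an open subset of $\cX_\delta$ to $\cY_\delta$. The formula for $L$ is the usual variation of the mean curvature. The function $\phi$ is bounded above and below and $d\phi=O(r^{\delta-1})$, so multiplication by $\phi$ is an automorphism of $H^1$. Coercivity follows since $\partial_\nu\psi\geq0$, and the differential is injective.

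Take $\delta$ such that $a_i=\alpha_i(1+\delta)<1$ for all $i$. Then $\Delta_g-1:\cX_\delta\to\cY_\delta$ is an isomorphism. Indeed, the equation has a unique solution $v\in W^{2,p}$. Near $p_i$ its Euclidean Laplacian is $O(|z|^{a_i-2})$, so the Newton potential gives $v-v(p_i)=O(|z|^{a_i})=O(r^{1+\delta})$, and rescaled Schauder estimates give $v\in\cX_\delta$. Our differential is joined to $\Delta_g-1$ through elliptic operators which differ from it, near the marked points, by compact terms and by coefficients vanishing at those points. It is therefore Fredholm of index $0$, hence an isomorphism.
\end{proof}

\subsection{From surfaces to spacetimes}

A \emph{developed surface} is an equivariant space-like $C^1$ immersion $F$ of the universal cover of $\Sr$ in $AdS_3$ which, near $p_i$, develops a graph in the standard model of angle $\theta_i$ with $du\to0$ at the vertex. A sequence of developed surfaces \emph{converges} if the holonomies converge, the immersions converge in $C^1_{loc}$, and the graphs converge in $C^1$ on fixed disks.

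\begin{lemma}\label{lm:thick}
A developed surface $F$ is a Cauchy surface in a unique element of $\cGH_\theta$. Suppose that $F_k$ and $F'_k$ converge to $F$ and have the same holonomy $\varrho_k$. Then for large $k$ they are Cauchy surfaces for the same AdS metric on $S\times(-\epsilon,\epsilon)$. These metrics are standard near the particles and converge smoothly, and the two sequences of graphs converge in $C^1$ to the graph representing $F$. If $\varrho_k$ is constant, the metric can be taken constant.
\end{lemma}

\begin{proof}
Cover $S$ by small disks on which $F$ is an embedding, in $AdS_3$ or in the standard model. Gluing thin neighborhoods of their images gives a spacetime containing $F$ \cite{CEG}. In it choose a compact slab $S\times[-\epsilon,\epsilon]$ around $F$, with space-like levels and standard coordinates near the particles. Any closed space-like graph in the interior of such a slab is a Cauchy surface of that interior.

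The peripheral holonomies of $\varrho_k$ are conjugate to those of $F$ by isometries tending to the identity. By the Ehresmann--Thurston principle \cite{CEG}, the slab can be deformed to have holonomy $\varrho_k$ without changing its metric near the particles. Composing $F_k$ and $F_k'$ with the inverses of the deformed charts gives the graphs.
\end{proof}

\begin{lemma}\label{lm:realize}
Let $X_k\to X$ in $\cT$ and $p>1$. Let $(I_k,B_k)$ be smooth solutions of the Gauss and Codazzi equations on $\Sr$, with $I_k=e^{2w_k}g_{X_k}$. Assume that $w_k$ is bounded in $W^{2,p}$ and that $|B_k|^2dA_k$ is bounded in $L^p$. Then $(I_k,B_k)$ is induced on a developed surface $F_k$, whose graphs satisfy $|du_k|\leq Cr^\delta$ with uniform $C,\delta>0$. After composing with isometries, a subsequence of $F_k$ converges.
\end{lemma}

\begin{proof}
We drop the index $k$. The fundamental theorem of surfaces gives an equivariant immersion $F$. An adapted frame is a map $P$ to $G\times G$, and the entries of $P^{-1}dP$ are the coframe, the connection form and the second fundamental form. Near $p_i$ put $\alpha=\alpha_i$, $\zeta=z^\alpha/\alpha$, and use the frame $e^{-w}(\partial_{\re\zeta},\partial_{\im\zeta})$. These entries are then bounded by constant multiples of
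\[
e^w|z|^{\alpha-1}~,\qquad |dw|~,\qquad |B|e^w|z|^{\alpha-1}~.
\]
So $P^{-1}dP$ is bounded in $L^m$ for some $m>2$, and the same holds away from the marked points. By Morrey's inequality, $P$ is uniformly $\beta$-H\"older, $\beta=1-2/m$, for a left-invariant Riemannian metric. This holds on compact sets, and on sectors at $p_i$ up to the vertex.

One turn around $p_i$ rotates the frame by $\theta_i$. Letting $z\to0$, we see that the peripheral holonomy is the rotation of angle $\theta_i$ about the limiting normal line. In standard coordinates about this line, with $\xi=re^{i\varphi}$,
\[
d\xi=e^{w(0)}d\zeta+O(|z|^\beta)|d\zeta|~,\qquad dt=O(|z|^\beta)|d\zeta|~.
\]
Hence $\xi=e^{w(0)}\zeta\,(1+O(|z|^\beta))$. A disk of uniform size therefore embeds in the model of angle $\theta_i$ as a graph with $|du|\leq Cr^{\beta/\alpha}$. Convergence follows from Ascoli's theorem applied to $P$ and $w$.
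\end{proof}

\section{The holonomy of simple closed curves}\label{sc:curves}

When an angle exceeds $\pi$, a simple closed curve need not be represented by a smooth geodesic, so its length cannot be read directly from its holonomy. In this section we obtain a collar lemma from the representation alone.

\subsection{The volume of a representation}

A representation $\rho$ in $G$ of the fundamental group of a punctured surface has a volume $\Vol(\rho)$, which is additive when the surface is cut along a simple closed curve \cite{BIW}. Suppose that the peripheral elements are elliptic. An equivariant map $f$ to $\HH^2$ is \emph{tame} if it is smooth, has finite energy, and tends at each puncture to the corresponding fixed point.

The form $\eta=(\cosh r-1)\,d\varphi$ is a rotation invariant primitive of $\omega$, and $|\eta|\leq1$. A map of finite energy sends some sequence of circles shrinking to a puncture to curves whose lengths tend to $0$. This disposes of the boundary terms in the integrations by parts below, and shows that $\Vol(\rho)=\int f^*\omega$ for any tame $f$.

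Let $\cR_\theta$ be the space of conjugacy classes of representations $\pi_1(\Sr)\to G$ which send the loop around $p_i$ to a rotation of angle $\theta_i$ and have volume $-2\pi\chi(S,\theta)$. They are non-elementary, so conjugation acts freely and properly on them. The Gauss maps of a regular surface are tame. By \eqref{eq:gauss}, \emph{every spacetime in $\cGH_\theta$ has its holonomy in $\cR_\theta\times\cR_\theta$.}

\begin{theorem}[Mondello \cite{mondello-top}]\label{tm:mondello}
For $\theta\in(0,2\pi)^n$ with $\chi(S,\theta)<0$, the space $\cR_\theta$ is a connected component of the relative character variety, diffeomorphic to $\R^{\dim\cT}$.
\end{theorem}

This combines the classification of components by the Euler number in \cite{mondello-top} with Corollary 1.1 there.

For $b\in G$, let $\vartheta(b)$ be $0$ if $b$ is hyperbolic or positive parabolic, $2\pi$ if $b$ is negative parabolic or trivial, and the rotation angle in $(0,2\pi)$ if $b$ is elliptic.

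\begin{theorem}[Deroin--Tholozan {\cite[Theorem 1]{DT19}}]\label{tm:DT}
Let $\Sigma$ be a punctured surface with $\chi(\Sigma)<0$ and peripheral loops $c_j$. Every $\rho:\pi_1(\Sigma)\to G$ satisfies
\[
\Vol(\rho)\leq\max\Big(2\pi|\chi(\Sigma)|-\sum_j\vartheta(\rho(c_j)),\,0\Big)~.
\]
\end{theorem}

A simple closed curve in $\Sr$ is \emph{essential} if it is neither trivial nor peripheral. A disk is \emph{critical} if it contains exactly two marked points and their angles add up to $2\pi$. Since $\chi(S,\theta)<0$, the complement of a critical disk is not a critical disk.

\begin{lemma}\label{lm:hyperbolic}
Assume \eqref{eq:star}. If $\rho\in\cR_\theta$ and $\gamma$ is an essential simple closed curve, then $\rho(\gamma)$ is hyperbolic.
\end{lemma}

\begin{proof}
Otherwise, the two boundary curves obtained by cutting along $\gamma$ have values $a_1,a_2$ of $\vartheta$ with $a_1+a_2\geq2\pi$. Put $v=\Vol(\rho)>0$. If $\gamma$ does not separate, Theorem \ref{tm:DT} gives $v\leq\max(v-2\pi,0)$, which is absurd.

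If $\gamma$ separates, let $v_j=2\pi|\chi(\Sigma_j)|-\sum_{p_i\in\Sigma_j}\theta_i$ for the two punctured sides $\Sigma_j$. Then
\[
v_1+v_2=v\leq\max(v_1-a_1,0)+\max(v_2-a_2,0)~.
\]
By \eqref{eq:star}, $v_j\geq0$, with equality only for a critical disk. So the inequality forces, up to order, $v_1=0$ and $a_2=0$. Then $\rho(\gamma)$ is a product of rotations of opposite angles, hence hyperbolic or trivial. If it is trivial then $a_2=2\pi$, a contradiction.
\end{proof}

\subsection{A collar lemma}

We write $\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$.

\begin{lemma}\label{lm:collar}
Assume \eqref{eq:star}. There is a function $W$, with $W(\ell)\to\infty$ as $\ell\to0$, such that $\ell_\rho(\gamma')\geq W(\ell_\rho(\gamma))$ for all $\rho\in\cR_\theta$ and all simple closed curves $\gamma,\gamma'$ with nonzero geometric intersection number.
\end{lemma}

\begin{proof}
\emph{Step 1: traces.} Join $\rho$ within $\cR_\theta$ to the holonomy of a cone metric. Then decrease the angles linearly, in a fixed conformal class, until they equal $2\pi/k$ for a large integer $k$. This gives a path from $\rho$ to a Fuchsian representation $\rho_0$, along which \eqref{eq:star} holds. Lift it to $SL(2,\R)$. Put $x(c)=\cosh(\ell(c)/2)$ if $c$ is an essential simple closed curve, and $x(c)=\cos(\theta_i/2)$ if $c$ surrounds $p_i$, where $\theta_i$ is the current angle. By Lemma \ref{lm:hyperbolic}, the trace of $c$ is $\pm2x(c)$ with a sign which is constant along the path. The signs below can thus be read on $\rho_0$.

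\emph{Step 2: arcs.} Let $\ell=\ell_\rho(\gamma)$ and $\lambda=e^{\ell/2}$. Normalize the path so that the holonomy of $\gamma$ is $\mathrm{diag}(\lambda,\lambda^{-1})$, with axis $A=(0,\infty)$. Let $a$ be an essential simple arc meeting $\gamma$ only at its endpoints. A lift of $a$ joins lifts of $\gamma$ with axes $A$ and $bA$, where $b=(b_{ij})$ is the holonomy of a simple loop made of $a$ and a segment of $\gamma$. We say that these axes \emph{face each other} if they are disjoint and each lies on the side of the other into which $a$ points. This holds for $\rho_0$. The endpoints of $bA$ are $b_{12}/b_{22}$ and $b_{11}/b_{21}$, so it also holds whenever the four entries of $b$ have the same signs as for $\rho_0$. The distance $d$ between the axes is then given by $\cosh d=|b_{11}b_{22}+b_{12}b_{21}|$.

Suppose that $a$ joins the two sides of $\gamma$. A neighborhood of $\gamma\cup a$ is a one-holed torus, whose boundary $c$ has trace $-2x(c)$. This gives
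\[
b_{12}b_{21}=\frac{1+x(c)}{2\sinh^2(\ell/2)}~,\qquad b_{11}b_{22}=1+b_{12}b_{21}~.
\]
No entry vanishes along the path. So the axes face each other, and $\cosh d\geq C^{-1}\ell^{-2}$ for small $\ell$.

Suppose that $a$ returns to the same side of $\gamma$. A neighborhood of $\gamma\cup a$ is a pair of pants. Let $x,y$ be the values of $x(\cdot)$ on its two other boundary curves. Then $\tr b=2x$ and $\tr(\rho(\gamma)b)=-2y$, so
\begin{equation}\label{eq:entries}
b_{11}=-\frac{y+x\lambda^{-1}}{\sinh(\ell/2)}~,\qquad b_{22}=\frac{y+x\lambda}{\sinh(\ell/2)}~,\qquad
b_{12}b_{21}=-\frac{x^2+y^2+2xy\cosh(\ell/2)+\sinh^2(\ell/2)}{\sinh^2(\ell/2)}~.
\end{equation}
The last numerator is positive. This is clear if $x,y\geq0$. If, say, $-1<y<0$, it equals $(x+y\cosh(\ell/2))^2+(1-y^2)\sinh^2(\ell/2)$. So $b_{12}$ and $b_{21}$ keep their signs along the path. For $\rho_0$ we have $b_{11}<0<b_{22}$. Unless the pair of pants is a critical disk, \eqref{eq:star} bounds $x+y$ below by a positive constant depending only on $\theta$. Since $x,y>-1$, the same is true of $y+x\lambda^{\pm1}$ for small $\ell$. Again the axes face each other and $\cosh d\geq C^{-1}\ell^{-2}$.

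So for small $\ell$, every arc not contained in a critical disk bounded by $\gamma$ gives axes facing each other at distance at least $W_0(\ell)$, where $W_0(\ell)\to\infty$ as $\ell\to0$.

\emph{Step 3: $\gamma$ bounds no critical disk.} Put $\gamma'$ in minimal position with respect to $\gamma$. By Step 2, the axes of the successive lifts of $\gamma$ crossed by a lift of $\gamma'$ bound nested half-planes, with consecutive distances at least $W_0$. Hence $\ell_\rho(\gamma')\geq W_0$.

\emph{Step 4: $\gamma$ bounds a critical disk $D$,} containing $p_1$ and $p_2$. Step 2 applies to the arcs of $\gamma'$ outside $D$. For an arc in $D$, the element $b$ is a rotation of angle $\pm\theta_1$ about a point $P$. By \eqref{eq:entries} with $y=-x$,
\[
\sinh d(P,A)=\frac{|b_{11}-b_{22}|}{2\sin(\theta_1/2)}=|\cot(\theta_1/2)|\tanh(\ell/4)~.
\]
So $P$ is within distance $1$ of $A$ and of $bA$. Around this arc, a lift of $\gamma'$ crosses lifts of $\gamma$ with axes $A^-,A,bA,bA^+$, in this order. Here $A^-$ and $A^+$ are joined to $A$ by lifts of arcs of $\gamma'\setminus D$ which start less than one period apart.

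The angles outside $D$ are at most $\pi$, by \eqref{eq:star}. By \eqref{eq:entries}, the restriction of $\rho$ to a pair of pants outside $D$ is determined by its boundary traces and by the sign of $b_{12}$, which is the same as for $\rho_0$. It is therefore the holonomy of a hyperbolic pair of pants with geodesic boundary components and cone angles less than $\pi$, or a limit of such holonomies. Gluing, the same holds for $S\setminus D$. On such a surface, disjoint simple arcs are represented by disjoint or equal orthogeodesics. So the common perpendiculars from $A$ to $A^-$ and to $A^+$ have feet at distance at most $\ell$.

Both $A^\pm$ are on the same side of $A$, at distance at least $W_0$. Seen from $P$, their union thus has angular diameter $O(\ell+e^{-W_0})$. The directions from $P$ to $A^-$ and to $bA^+$ consequently differ by $\pm\theta_1+o(1)$. The centers of the previous and the next rotation are within distance $1$ of $A^-$ and of $bA^+$. The successive centers therefore form a $\rho(\gamma')$-periodic broken geodesic, with segments longer than $W_0-2$ and angles bounded away from $0$. Hence $\ell_\rho(\gamma')\geq W_0-C$.
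\end{proof}

\begin{cor}\label{cr:systole}
Assume \eqref{eq:star}, and let $\rho\in\cR_\theta$. Then $\ell_\rho$ has a positive lower bound on essential simple closed curves.
\end{cor}

\begin{proof}
Apply Lemma \ref{lm:collar} with $\gamma'$ in a fixed finite family of curves which fills $\Sr$.
\end{proof}

\section{Maximal surfaces and their holonomy}\label{sc:maximal}

\subsection{Maximal surfaces and quadratic differentials}

Let $\cQ=T^*\cT$ be the space of pairs $(X,q)$, where $q$ is a holomorphic quadratic differential on $X$ with at most simple poles at the marked points. We include a proof of the next lemma (compare \cite{KS}) to cover all our angles.

\begin{lemma}\label{lm:KS}
For each $(X,q)\in\cQ$ there is a unique regular maximal surface with conformal structure $X$ and second fundamental form $\re q$. It depends continuously on $(X,q)$, and every regular maximal surface arises in this way.
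\end{lemma}

\begin{proof}
For $I=e^{2w}g$ the Codazzi equation holds, and the Gauss equation is
\[
\Delta_gw=K_g+e^{2w}-e^{-2w}|q|_g^2~.
\]
Both $dA_g=O(|z|^{2\alpha_i-2})$ and $|q|_g^2dA_g=O(|z|^{-2\alpha_i})$ are in $L^p$ for some $p>1$. Solutions are the critical points on $H^1$ of
\[
\int\Big(\tfrac12|dw|^2+K_gw+\tfrac12e^{2w}+\tfrac12e^{-2w}|q|_g^2\Big)dA_g~.
\]
This functional is finite by the Moser--Trudinger inequality. It is strictly convex, and coercive because $\int K_g\,dA_g<0$. So there is a unique solution, which is in $W^{2,p}$ for a slightly smaller $p$. It depends continuously on $(X,q)$ by the implicit function theorem. Lemmas \ref{lm:realize} and \ref{lm:linear} give the surface and its continuity.

Conversely, the second fundamental form of a regular maximal surface is $\re q$ with $q$ holomorphic and $q=O(|z|^{\alpha_i(1+\delta)-2})$. So the poles are at most simple.
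\end{proof}

Let $\rho(X,q)\in\cR_\theta$ be the left holonomy of this surface. A half-turn in the tangent planes conjugates $D^r$ for $B$ to $D^l$ for $-B$. So the full holonomy is given by the continuous map
\[
\Phi:\cQ\to\cR_\theta\times\cR_\theta~,\qquad\Phi(X,q)=(\rho(X,q),\rho(X,-q))~.
\]

\begin{lemma}\label{lm:locinj}
The map $\Phi$ is locally injective.
\end{lemma}

\begin{proof}
Consider two sequences tending to $(X,q)$ with the same images under $\Phi$. By Lemma \ref{lm:thick}, the corresponding surfaces are graphs $u_k,u'_k$ in the same spacetime, and both converge in $C^1$ to the limiting graph. The area of a graph is the integral of a smooth function of $(u,du)$. So its Hessians along the segment $[u_k,u'_k]$ converge uniformly, as quadratic forms on $H^1$, to its Hessian at the limit. By Lemma \ref{lm:linear} with $\psi=0$, the opposite of that Hessian is coercive. For large $k$ the area is thus strictly concave on the segment, unless the segment is a point. Both endpoints are critical, so $u_k=u'_k$.
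\end{proof}

\subsection{The energy}

For $\rho\in\cR_\theta$, let $E_\rho(X)$ be the infimum of $\frac12\int|df|^2$ over tame $\rho$-equivariant maps. The first assertion below follows the argument of Wolf \cite{wolf}.

\begin{lemma}\label{lm:energy}
The map $(X,q)\mapsto(X,\rho(X,q))$ is a homeomorphism $\cQ\to\cT\times\cR_\theta$. The function $E_\rho$ is $C^1$, and $E_\rho$, $dE_\rho$ depend continuously on $\rho$. If $\rho=\rho(X,q)$, then $E_\rho(X)\geq2\|q\|_{L^1}$, and $dE_\rho(X)$ is a universal nonzero multiple of $q$.
\end{lemma}

\begin{proof}
On a maximal surface, $df_l=B+J$ is divergence free by the Codazzi equation, so $f_l$ is harmonic. The traceless part of $(B+J)^*(B+J)$ is $-2JB$, so its Hopf differential is a universal multiple of $q$. Since the energy is convex along geodesic homotopies, a tame harmonic map minimizes it. It is also unique: the distance between two such maps is subharmonic and tends to $0$ at the punctures. Hence $\rho(X,q)$ determines $q$, and
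\[
E_\rho(X)=\int(1+|q|_I^2)\,dA\geq2\|q\|_{L^1}~.
\]
Test maps show that $E_\rho(X)$ is locally bounded on $\cT\times\cR_\theta$. So our map is continuous, injective and proper. By Theorem \ref{tm:mondello} and invariance of domain, it is a homeomorphism.

For a fixed map, the energy is a smooth function of $X$. Its differential is the Hopf differential, and its second derivatives are bounded in terms of the energy. So $E_\rho$ is locally semiconcave, and the Hopf differential of the minimizer is a supergradient. This supergradient is continuous in $(X,\rho)$, which gives the remaining claims.
\end{proof}

For $\varrho=(\rho_l,\rho_r)$ put $E_\varrho=E_{\rho_l}+E_{\rho_r}$. By Lemma \ref{lm:energy}, \emph{$\Phi^{-1}(\varrho)$ projects bijectively onto the critical set of $E_\varrho$.}

Fix a complete Riemannian metric on $\cT$ invariant under the pure mapping class group. For a $C^1$ function $E$ choose, off its critical set, a smooth unit vector field $Z$ with $dE(Z)\leq-|dE|/2$. We call its forward orbits \emph{descent curves}. If an isolated critical point is a local minimum, it is a strict one, and all descent curves passing close to it converge to it. Its basin of attraction is then open.

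\begin{lemma}\label{lm:min}
Every critical point of $E_\varrho$ is isolated and is a local minimum.
\end{lemma}

\begin{proof}
Fix $(X,q)\in\cQ$. By Lemmas \ref{lm:locinj} and \ref{lm:energy} there is a closed ball $U$, of center $X$ and radius $2s$, such that for $(X',q')$ close to $(X,q)$ the only critical point of $E_{\Phi(X',q')}$ in $U$ is $X'$.

Let $\cQ_0$ be the set of $(X,q)$ for which $X$ is a local minimum of $E_{\Phi(X,q)}$. It contains the zero section, where $f_l$ and $f_r$ are holomorphic and realize the lower bound $E_\rho\geq\Vol(\rho)$. It is open, since a strict local minimum persists under small perturbations. As $\cQ$ is connected, it remains to show that $\cQ_0$ is closed.

Let $(X_k,q_k)\in\cQ_0$ tend to $(X,q)$, and let $E_k\to E$ be the corresponding functions. For large $k$ we have $|dE_k|\geq c>0$ on the shell $s\leq d(X,\cdot)\leq2s$. There is also a fixed ball $U'$ about $X$, of radius less than $s$, on which $E_k<E_k(X_k)+cs/2$. A descent curve from $U'$ either stays in $U$ and converges to $X_k$, or crosses the shell and reaches values less than $E_k(X_k)$. Converging to $X_k$ and reaching such values are disjoint open conditions on the initial point. Since $U'$ is connected and contains $X_k$, the first always occurs. So $E_k\geq E_k(X_k)$ on $U'$, and in the limit $E\geq E(X)$ on $U'$.
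\end{proof}

\subsection{The holonomy map on maximal surfaces}

\begin{theorem}\label{tm:Phi}
If \eqref{eq:star} holds, $\Phi$ is a homeomorphism.
\end{theorem}

\begin{proof}
We first record a compactness property. Suppose that $E_\rho(X_k)$ is bounded, for a fixed $\rho$. An annulus of modulus $m$ around an essential curve $\gamma$ carries energy at least $m\,\ell_\rho(\gamma)^2/2$, as in \cite{SY}. By Corollary \ref{cr:systole} these moduli are bounded. By Mumford's compactness theorem there are mapping classes $\tau_k$ such that $\tau_kX_k$ subconverges. The associated quadratic differentials are bounded in $L^1$, so $\tau_k\rho$ subconverges too, by Lemma \ref{lm:energy}.

Now fix $\varrho$ and a descent curve of $E_\varrho$. If it stops in finite time, it converges to a critical point. Otherwise it contains points $X_k$ with $|dE_\varrho(X_k)|\to0$, and $E_{\rho_l}(X_k)$, $E_{\rho_r}(X_k)$ are bounded. We may assume that $(\tau_kX_k,\tau_k\varrho)\to(X_\infty,\varrho_\infty)$. Then $X_\infty$ is critical for $E_{\varrho_\infty}$, hence a strict local minimum by Lemma \ref{lm:min}. So there is a closed ball $U$ about $X_\infty$ such that
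\[
\min_{\partial U}E_{\tau_k\varrho}>E_{\tau_k\varrho}(\tau_kX_k)
\]
for large $k$. Fix such a $k$. After $X_k$ the curve stays in the compact set $\tau_k^{-1}U$. It accumulates at a critical point, and converges to it by Lemma \ref{lm:min}.

Thus $\cT$ is the disjoint union of the open basins of the critical points. As $\cT$ is connected, there is exactly one critical point. So $\Phi$ is a continuous bijection between manifolds of the same dimension, hence a homeomorphism.
\end{proof}

\begin{cor}\label{cr:fuchsian}
If \eqref{eq:star} holds, holonomy is a homeomorphism $\cT_\theta\to\cR_\theta$, and $E_\rho$ is proper on $\cT$ for every $\rho\in\cR_\theta$.
\end{cor}

\begin{proof}
By Lemma \ref{lm:energy}, $\Phi(X,q)$ is on the diagonal if and only if $q=0$. In that case $I$ is the cone metric in the class $X$, with developing map $f_l$. This proves the first claim. The mapping class group therefore acts properly on $\cR_\theta$. In the compactness property above, $\tau_k$ thus takes finitely many values along the subsequence, and $X_k$ subconverges.
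\end{proof}

\section{Existence of a maximal surface}\label{sc:existence}

We assume \eqref{eq:star} throughout this section. Starting from any Cauchy surface, we will decrease its mean curvature to zero. The following estimate replaces the use of barriers.

\subsection{Compactness of surfaces with bounded mean curvature}

\begin{prop}\label{pr:compact}
Let $\Sigma_k$ be regular surfaces with the same holonomy, whose areas and mean curvatures are uniformly bounded. After isotopies, a subsequence satisfies the hypotheses of Lemma \ref{lm:realize}.
\end{prop}

\begin{proof}
Let $f$ be the left Gauss map of $\Sigma_k$. All constants below are independent of $k$.

\emph{Step 1: the conformal structure.} By \eqref{eq:gauss},
\[
\int|df|^2\,dA=4\pi\chi(S,\theta)+\int(4+H^2)\,dA\leq C~.
\]
By Corollary \ref{cr:fuchsian} we may assume that the conformal structures converge, $X_k\to X$. Write $I=e^{2w}g_{X_k}$.

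\emph{Step 2: the conformal factor.} Cover $S$ by fixed disks, each containing at most one marked point. On each of them $f^*\omega=d(f^*\eta)$, where $\eta$ is centered at the fixed point of the peripheral holonomy if there is a marked point. The form $f^*\eta$ is single-valued and $|f^*\eta|\leq|df|$. A partition of unity shows that $f^*\omega$ is bounded in $H^{-1}$. By \eqref{eq:gauss} and \eqref{eq:w}, $dw$ is bounded in $L^2$.

The area is bounded above by hypothesis. It is bounded below because
\[
-2\pi\chi(S,\theta)=\int(1+\det B)\,dA\leq\int(1+H^2/4)\,dA~.
\]
The Jensen and Moser--Trudinger inequalities then bound the mean of $w$. So $w$ is bounded in $H^1$, and $e^w$ is bounded in $L^m$ for every finite $m$.

\emph{Step 3: the Gauss map near $p_i$.} Put $\alpha=\alpha_i$. Let $f$ take values in the Poincar\'e disk, normalized so that $f\to0$ at $p_i$. A turn around $p_i$ multiplies $f$ by $e^{2\pi i\alpha}$. So $h=\bar z^{\alpha}f$ is single-valued, and $|h|\leq|z|^\alpha$. The Euclidean metric of the disk is smaller than the hyperbolic one, so the formula for $\partial f$ in \eqref{eq:gauss} gives
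\[
|\partial_zh|\leq Ce^w|z|^{2\alpha-1}~.
\]
Choose $p$ with $\max(0,1-2\alpha)<2/p<1-\alpha$. Then $\partial_zh$ is bounded in $L^p$. By the Calder\'on--Zygmund inequality, $h$ is bounded in $W^{1,p}$ on a smaller disk. It follows that
\[
|h|\leq C|z|^{1-2/p}~,\qquad |f|\leq C|z|^{1-2/p-\alpha}~.
\]
Hence $|f|\leq1/2$ on a disk of uniform size, where the two metrics of the target are comparable. There
\[
|df|\leq C\big(|z|^{-\alpha}|dh|+|z|^{-\alpha-2/p}\big)~.
\]
Since $\alpha+2/p<1$, this is bounded in $L^m$ for some $m>2$.

\emph{Step 4: conclusion.} Around any other point, the same argument applies with $h=f$, normalized to vanish at that point. So $df$ is bounded in $L^m$ on $S$. By \eqref{eq:gauss}, $|B|^2dA$ and $K\,dA$ are bounded in $L^{m/2}$. By \eqref{eq:w}, $w$ is bounded in $W^{2,m/2}$.
\end{proof}

\subsection{The deformation argument}

\begin{theorem}\label{tm:exist}
Every $M\in\cGH_\theta$ contains a regular maximal Cauchy surface.
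\end{theorem}

\begin{proof}
\emph{Step 1: the equation.} Let $\Sigma_1$ be a Cauchy surface, horizontal near the particles. On a thin compact slab around it, let $t$ be the signed distance to $\Sigma_1$. Extend the mean curvature of $\Sigma_1$ to a function $H_1$ which is constant on normal geodesics; it vanishes near the particles. For $C$ large, $H_1+Ct$ increases along future causal curves in the slab, and takes very large values of opposite signs on its two boundary components. Compose it with a smooth nondecreasing function which is the identity on the range of $H_1$ and is constant near $\pm\infty$, and extend by constants.

We obtain a bounded function $\psi$ on $M$, as in Lemma \ref{lm:linear}, which is nondecreasing along future causal curves and satisfies $H=\psi$ on $\Sigma_1$. Let $\Lambda=\sup|\psi|$. For a Cauchy surface $\Sigma$, let $t(\Sigma)$ be the proper time at which it meets the first particle, with $t(\Sigma_1)=0$. Let $\mathcal I$ be the set of $s\in[0,1]$ for which some regular Cauchy surface $\Sigma$ satisfies
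\begin{equation}\label{eq:cont}
H=s\psi~,\qquad \Area(\Sigma)\leq e^{\Lambda^2(1-s)}\Area(\Sigma_1)~,\qquad |t(\Sigma)|\leq\Lambda(1-s)~.
\end{equation}
Then $1\in\mathcal I$, and we must show that $0\in\mathcal I$.

\emph{Step 2: $s$ can be decreased.} By Lemma \ref{lm:linear} and the implicit function theorem, a solution of $H=s\psi$ belongs to a $C^1$ family of regular solutions parameterized by $s$. The normal speed $N$ of this family satisfies
\[
-\Delta_IN+(|B|^2+2+s\,\partial_\nu\psi)N=-\psi~.
\]
Testing with $(\pm N-\Lambda/2)^+$ gives $|N|\leq\Lambda/2$. The derivative of the area is $\int HN\,dA$. So the two inequalities in \eqref{eq:cont} persist when $s$ decreases slightly.

\emph{Step 3: $\mathcal I$ is closed.} Let $\Sigma_k$ satisfy \eqref{eq:cont} with $s_k\to s$. By Proposition \ref{pr:compact} and Lemma \ref{lm:realize}, a subsequence of the developed surfaces converges after composing with isometries. Their holonomies are conjugate, so we may take them equal. Lemma \ref{lm:thick} gives a spacetime $M'$ with Cauchy surfaces $\Sigma'_k\to\Sigma'$, where $\Sigma_k'$ is a copy of $\Sigma_k$. By maximality of $M$ there are isometric embeddings $j_k:M'\to M$ with $j_k(\Sigma'_k)=\Sigma_k$. By uniqueness of the maximal extension, $j_k=\sigma_k\circ j_{k_0}$, where $k_0$ is fixed and $\sigma_k$ is an isometry of $M$.

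Let $x$ be the point where $\Sigma'$ meets the first particle. The points $j_k(x)$ have bounded proper time, by \eqref{eq:cont}, and each is the center of a segment of fixed length in the particle. So they subconverge to a point of the particle. Near $x$, each $j_k$ is a translation along the particle composed with a rotation, so $j_k$ subconverges there. The isometry group of a connected pseudo-Riemannian manifold acts properly on its frame bundle \cite{kobayashi}. Hence $\sigma_k$ subconverges to an isometry of $M$.

It follows that $\Sigma_k$ subconverges in $C^1$ to a Cauchy surface of $M$. The limit satisfies \eqref{eq:cont} weakly, and $|du|\leq Cr^\delta$ near the particles. It is regular by Lemma \ref{lm:linear}.

By Step 3, $\inf\mathcal I\in\mathcal I$. By Step 2, $\inf\mathcal I=0$.
\end{proof}

\section{From the left and right metrics to the structure}\label{sc:final}

\begin{proof}[Proof of Theorem \ref{tm:main}]
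Part (3) is Theorem \ref{tm:exist}. Lemmas \ref{lm:KS} and \ref{lm:thick} define a map $\cQ\to\cGH_\theta$, which is onto by Theorem \ref{tm:exist}. Its composition with the holonomy map $\cGH_\theta\to\cR_\theta\times\cR_\theta$ is $\Phi$, which is bijective by Theorem \ref{tm:Phi}. So both maps are bijective. The holonomy map is also a local homeomorphism, hence a homeomorphism.

Corollary \ref{cr:fuchsian} identifies $\cR_\theta$ with $\cT_\theta$, which gives (2) and the first assertion of (1). The metrics of a transverse field lie in $\cT_\theta$ and have holonomies $\rho_l,\rho_r$, so they are $\mu_l,\mu_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:convex}]
The principal curvatures of the maximal surface are $\pm\kappa$, with $\kappa=|q|_I$. Since $\alpha_i<1/2$, the function $\kappa=O(|z|^{1-2\alpha_i})$ tends to $0$ at the marked points. Away from its zeros, $\Delta_I\log\kappa=2(\kappa^2-1)$. The strong maximum principle gives $\max\kappa<1$.

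The Hessian of the graph function $u$ tends to $0$ at the particles. Cutting $u$ off at a small scale thus gives a Cauchy surface, horizontal near the particles, whose principal curvatures are still in $(-1,1)$. For this surface the metric
\[
-dt^2+I\big((\cos t+\sin t\,B)\,\cdot\,,(\cos t+\sin t\,B)\,\cdot\,\big)~,\qquad|t|<\pi/4+\epsilon~,
\]
is a globally hyperbolic AdS metric with particles, so it embeds in $M$. The level $t=-\pi/4$ has shape operator $(1+B)(1-B)^{-1}>0$. It is strictly convex, and its normal field is transverse by \eqref{eq:gauss}.
\end{proof}

\section{Examples where the global statement fails}\label{sc:examples}

\subsection{Splitting a cone point}\label{ssc:split}

Let $0<\theta_0<\theta_1+\theta_2-2\pi$. There is a hyperbolic triangle $OP_1P_2$ with angles $\theta_0/2$, $\pi-\theta_1/2$ and $\pi-\theta_2/2$. Two copies of it, glued along $OP_1$ and $OP_2$, form a bigon around the vertex $O$ of $\HH^2_{\theta_0}$. Removing the bigon and gluing its two sides replaces $O$ by two cone points of angles $\theta_1,\theta_2$. The bigon shrinks to a point as $\theta_1+\theta_2-2\pi-\theta_0\to0$.

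Suppose that a cone metric $\mu$ contains a round annulus of $\HH^2_{\theta_0}$. We write $\mu^s$ for the metric obtained by cutting along a core circle and regluing after a rotation of angle $s$. Thus $\mu^{\theta_0}$ is the image of $\mu$ under a Dehn twist.

\subsection{Twisting a transverse vector field}

Consider a smooth rotation invariant space-like disk in the standard model of angle $\theta_0$, centered at $t=r=0$. A rotation invariant unit time-like field along it is the normalization of $\partial_t+a(r)\,r\partial_r$, where $a(r)\in\C$ acts on the horizontal planes. If the field is smooth and tangent to the axis, then $a(r)=a(0)+O(r^2)$.

\begin{lemma}\label{lm:twist}
Let $V_0,V_1$ be two such smooth fields, and let $c$ be a smooth path in $\C\setminus\{\pm i\}$ joining their values $a(0)$. For $r_2$ small there are $r_1\in(0,r_2)$ and a rotation invariant field $V$, transverse for $r\leq r_2$, which equals $V_0$ for $r\leq r_1$ and $V_1$ for $r\geq r_2$. The radii do not depend on $\theta_0$.

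Suppose that $V_0=V_1$ and that $c$ winds once around both $i$ and $-i$, in a suitable direction. Then the left and right metrics of $V$ are those of $V_0$ twisted by $2\pi$ along the annulus $\{r_1\leq r\leq r_2\}$.
\end{lemma}

\begin{proof}
If $a$ and $ra'$ are bounded, then
\[
D^{l,r}_vV=(a\pm i)\,v+ra'(r)\,dr(v)\,\partial_r+O(r)|v|~.
\]
Let $a$ follow $c$ slowly as a function of $\log r$, with corrections $O(r^2)$ near the ends to match $V_0$ and $V_1$. Both maps are then invertible and preserve orientation.

In the Poincar\'e disk, the two developing maps have the form
\[
(r,\varphi)\mapsto\tfrac12\,e^{i\varphi}\,r\,\big(a(r)\pm i+O(r)\big)~.
\]
They commute with rotations, and their moduli increase with $r$ by transversality. Under the last hypothesis, the developing maps of $V$ and $V_0$ agree near both boundary circles, while the variations of their arguments across the annulus differ by $2\pi$. This difference is the stated twist, and it is the same on the left and on the right.
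\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
Say $\theta_1+\theta_2>2\pi$. For $\theta_0$ slightly less than $\theta_1+\theta_2-2\pi$, take the cone metric of angles $(\theta_0,\theta_3,\dots,\theta_n)$ in a fixed conformal class, and split its first cone point. We obtain $\mu\in\cT_\theta$. If the bigon is small enough, $\mu$ contains the annulus of Lemma \ref{lm:twist} for the disk $\{t=0\}$, the field $V_0=V_1=\partial_t$ and a fixed loop $c$. The core of this annulus is essential, since a sphere with three marked points and $\chi(S,\theta)<0$ satisfies \eqref{eq:star}.

For every $s$, the lemma gives a transverse field on $\{t=0\}\subset M(\mu^s)$ whose left and right metrics are both $\mu^{s+2\pi}$. The field $\partial_t$ in $M(\mu^{s+2\pi})$ has the same two metrics. The path $s\mapsto\mu^s$ contains the orbit of $\mu$ under a Dehn twist, so it is unbounded and cannot be $2\pi$-periodic. Hence $\mu^s\neq\mu^{s+2\pi}$ for some $s$, and the two spacetimes are distinct.
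\end{proof}

\subsection{A spacetime with one collision}

\begin{proof}[Proof of Theorem \ref{tm:collision}]
Let $S$ have genus at least $2$, and let $\mu^-$ be a metric with one cone point, of angle $\theta_0=2\pi/3$. Take $\theta_1=\theta_2$ slightly larger than $4\pi/3$, and let $\mu^+$ be obtained from $\mu^-$ as in Section \ref{ssc:split}.

Let $p$ be the point of the particle of $M(\mu^-)$ at $t=0$. Near the particle, the future of $p$ has the metric $-d\tau^2+\sin^2\tau\,\HH^2_{\theta_0}$, where $\tau$ is the distance from $p$. In the region $\{t<1\}$, remove the part of this future which lies over the bigon, and glue its two sides. This is a surgery of the kind used in \cite[\S7.1]{colI}. It gives an admissible spacetime in which the particle splits at $p$. Let $M$ be its maximal extension in the sense of \cite[\S2.4]{colII}.

(1) Before the collision we use $S_-=\{t=-\pi/4\}$ with the field $\partial_t$. After it we use a surface $S_+$ which equals $\{\tau=\pi/4\}$ near the axis and $\{t=\pi/4\}$ away from it, with a rotation invariant interpolation. The fields $\partial_\tau$ and $\partial_t$ are transverse along any space-like surface on which they are defined. At the center of $S_+$ they have $a(0)=1$ and $a(0)=-1$. Lemma \ref{lm:twist}, applied to the real segment from $1$ to $-1$, gives a transverse field $V$ on $S_+$ equal to $\partial_\tau$ near the axis. Applying it again with a loop, closer to the axis, gives a second field $V'$.

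We make these choices first, and then take the bigon so small that the surgery occurs where $S_+=\{\tau=\pi/4\}$ and $V=V'=\partial_\tau$. Both fields descend to $M$, which is therefore good.

The metrics of $V'$ are those of $V$ twisted by $2\pi=3\theta_0$. They are thus the pull-backs of the metrics of $V$ by $h$, the cube of a Dehn twist about the two outgoing particles. Extend $h$ to a homeomorphism of $M$ supported in a shell around the singular graph. On $S_-$ it is a twist about a single marked point, so it acts trivially on $\mu^-$. Hence $(M,V')$ and $(h^*M,h^*V)$ have the same topological and geometric data.

If $M$ and $h^*M$ were isotopic, $h$ would be isotopic to an isometry of $M$. An isometry of $M$ induces one of $M(\mu^-)$, the maximal extension of the first slice, and is determined by it. So it has finite order. But the regular parts of $M$ and $S_+$ have the same fundamental group, on which $h$ is an outer automorphism of infinite order. So the two spacetimes are distinct.

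(2) The pairs $(\mu^-,\mu^-)$ and $(\mu^+,\mu^+)$ are related by a double surgery, since the same operation is performed on both sides. They form a geometric data. Suppose that an admissible spacetime $M'$ with our singular graph has the corresponding holonomy. This holonomy is diagonal, and on $S_-$ it is that of $M(\mu^-)$.

The slice before the collision has one particle, so it satisfies \eqref{eq:star}. By Theorem \ref{tm:main} it embeds in $M(\mu^-)$. By \eqref{eq:trace}, $|\tr\dev|<2$ on this slice, which contains the past light cone of the collision point.

On the other hand, the collision point develops to a point of $G$ fixed by the holonomy of its link. This point commutes with two rotations having distinct centers, so it is $1\in G$. The light cone then develops to parabolic elements, for which $|\tr|=2$. This is a contradiction.
\end{proof}

\end{document}
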